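# A short proof of the Hasse principle for pairs of diagonal quartic forms in 22 variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brüdern and Wooley proved a quantitative non-singular Hasse principle for pairs of diagonal quartic forms in at least 22 variables, provided that every form in the pencil has at least 12 non-zero coefficients. We give a short proof of the full theorem. The main step is an elementary inequality, valid for arbitrary sets of integers, that bounds a two-dimensional nineteenth moment of quartic Weyl sums by one-dimensional tenth moments. The only estimate for smooth Weyl sums that we import is a tenth moment bound available since 1989.

## 1. Introduction

Fix non-zero vectors $(A_j,B_j)\in\mathbb Z^2$ for $1\le j\le s$, and put
$$\mathbf Q(\mathbf x)=\Big(\sum_{j=1}^sA_jx_j^4,\ \sum_{j=1}^sB_jx_j^4\Big),\qquad \Lambda_j=A_j\alpha+B_j\beta .$$
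Let $\mathcal N(P)$ count the integer solutions of $\mathbf Q(\mathbf x)=\mathbf 0$ with all $|x_j|\le P$.

Call the indices $i$ and $j$ *equivalent* if $\Lambda_i$ and $\Lambda_j$ are proportional, and let $r_1\ge r_2\ge\cdots$ be the sizes of the equivalence classes. Then $q_0=s-r_1$ is the least number of non-zero coefficients in a non-trivial linear combination of the two quartic forms. A solution $\mathbf y$ is *non-singular* if the Jacobian has rank 2 there. This means that $y_ky_l\ne0$ for two inequivalent indices $k,l$.

**Theorem 1** (Brüdern and Wooley [6]). *Suppose that $q_0\ge12$, and that $\mathbf Q=\mathbf 0$ has a non-singular solution over $\mathbb R$ and over every $\mathbb Q_p$. If $s\ge22$, or if $r_2\ge6$, then $\mathcal N(P)\gg P^{s-8}$.*

The assertion for $s\ge22$ is the main theorem of [6]. The assertion for $r_2\ge6$ is Theorem 1.2 there.

### Previous work

Vaughan's method [9] handles one diagonal quartic equation in 12 variables. Brüdern and Wooley [3] reached 22 variables for a pair under the condition $q_0\ge s-7$, and relaxed this to $q_0\ge12$ in [6].

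The proof in [6] is the only one known to us. Write $P^{t-4+\Delta_t}$ for a bound on the $t$-th moment of a quartic smooth Weyl sum. That proof imports four such bounds:

- $\Delta_6=1.1835$ and $\Delta_8=0.5942$, from [1];
- $\Delta_{10}=0.1992$, from [4], which is needed to secure $\Delta_8+2\Delta_{10}<1$;
- $\Delta_{11.96}=0$, from the companion paper [5], which according to [6] "seems indispensable" when $q_0=12$.

It also uses pointwise estimates for smooth Weyl sums on major and minor arcs. It treats three cases separately, and the last of these requires a combinatorial allocation lemma.

We have not seen the text of the recent preprint [12] on sums of fourth powers, and nothing here depends on it.

### What is new

Our proof rests on the following inequality, which makes no smoothness assumption.

**Theorem 2.** *Let $L_1,L_2,L_3$ be pairwise independent integral linear forms in $\alpha,\beta$. Let $S_i(\alpha)=\sum_{x\in\mathcal B_i}e(\alpha x^4)$, where the $\mathcal B_i$ are arbitrary subsets of $\{1,\dots,P\}$. Then*
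$$\int_0^1\!\!\int_0^1|S_1(L_1)|^7|S_2(L_2)|^6|S_3(L_3)|^6\,d\alpha\,d\beta\ll P^{2+\varepsilon}\prod_{i=1}^3\Big(\int_0^1|S_i|^{10}\,d\alpha\Big)^{1/2}.$$

Nineteen of the 22 variables go into Theorem 2, and three go into Weyl's inequality. This simplifies the argument in three ways.

1. **One imported smooth moment replaces four.** We need only $\Delta_{10}=0.22$, which follows from Vaughan's work of 1989. None of the improvements in [1], [4] or [5] is required.
2. **The case $q_0=12$ needs no special tool.** There one must find cancellation in a variable outside the largest class, and in [6] all such variables have to be smooth. Theorem 2 lets us leave one of them unrestricted. As a result we use no pointwise bound for a smooth Weyl sum beyond the trivial one.
3. **One argument covers all systems with $r_2\le5$.** The division according to the size of $r_1$ disappears, and so does the allocation lemma.

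Several ideas are borrowed. The use of triple products of Fourier coefficients is due to Brüdern and Wooley [3, 6]. The bounds (2) below come from Davenport's method, in the form given by Kawada and Wooley [8, Lemma 6.1]. Section 6 condenses the positivity argument of [2] and [6, §4]. Lemma 2 is a standard use of Hölder's inequality (compare [7, §2]). The averaging in Section 4, which lets us avoid the singular series and singular integral, is also a familiar device. We prove all of these steps. Apart from textbook facts, the results we quote are stated at the start of Section 3.

Throughout, $P$ is a large integer, $N=P^4$ and $e(z)=e^{2\pi iz}$. Statements involving $\varepsilon$ hold for every $\varepsilon>0$. Implied constants may depend on $\varepsilon$ and $\mathbf Q$. Integrals without limits are over $[0,1]$.

## 2. Proof of Theorem 2

Put $S(\alpha)=\sum_{1\le x\le P}e(\alpha x^4)$. For $\nu=1,2$, let $J_\nu=J_\nu(k)$ be the maximum, over all sets $Z$ of $k$ integers, of
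$$\int|S(\alpha)|^{2\nu}\Big|\sum_{n\in Z}e(n\alpha)\Big|^2d\alpha .$$
This integral counts the solutions of $\sum_{i\le\nu}(x_i^4-y_i^4)=n-m$ with $1\le x_i,y_i\le P$ and $n,m\in Z$.

**Lemma 1.** *Uniformly in $k\ge1$, one has $J_1^2J_2\ll P^{4+\varepsilon}k^4$.*

*Proof.* Fix $Z$. For $1\le j\le3$ and $\mathbf t=(t_1,\dots,t_j)$, let $\partial_{\mathbf t}(x)$ be the $j$-fold forward difference of $x^4$ with steps $t_1,\dots,t_j$. Let $D_j$ count the solutions of
$$\partial_{\mathbf t}(x)=n-m,\qquad n,m\in Z,\quad x,t_i\ge1,\quad x+t_1+\dots+t_j\le P.$$
The number $\partial_{\mathbf t}(x)$ is a positive multiple of $t_1\cdots t_j$, is $O(P^4)$, and increases strictly with $x$. The divisor bound therefore gives $D_j\ll P^\varepsilon k^2$.

Now let $j\le2$. Two solutions with the same $(\mathbf t,n)$ and with $x<x'$ give $\partial_{\mathbf t,x'-x}(x)=m-m'$. This is a solution counted by $D_{j+1}$, and it determines the original two. Cauchy's inequality over $(\mathbf t,n)$ yields
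$$D_j^2\le P^jk\,(D_j+2D_{j+1})\ll P^{j+\varepsilon}k^3.\tag{1}$$

Put $G_t=\sum_{x\le P-t}e(\alpha\partial_t(x))$. Then $|S|^2=P+2\operatorname{Re}\sum_{1\le t<P}G_t$, and so $|S|^4\ll P^2+P\sum_t|G_t|^2$. By orthogonality, the integrals defining $J_1$ and $J_2$ are $O(Pk+D_1)$ and $O(P^3k+PD_2)$ respectively. Thus (1) gives
$$J_1\ll Pk+P^{1/2+\varepsilon}k^{3/2},\qquad J_2\ll P^3k+P^{2+\varepsilon}k^{3/2}.\tag{2}$$
We also have $J_2\le k^2\int|S|^4\ll P^{2+\varepsilon}k^2$ by Hua's lemma, and $J_1^2\le kJ_2$ by Cauchy–Schwarz and Parseval. Up to factors $O(P^\varepsilon)$, we therefore have the following bounds.

| Range | $J_1$ | $J_2$ |
|---|---|---|
| $k\le P$ | $Pk$ | $P^2k^2$ |
| $P\le k\le P^2$ | $P^{1/2}k^{3/2}$ | $P^3k$ |
| $k\ge P^2$ | $Pk^{5/4}$ | $P^2k^{3/2}$ |

In each row, the resulting bound for $J_1^2J_2$ is $P^4k^4$. ∎

*Proof of Theorem 2.* Put $(\nu_1,\nu_2,\nu_3)=(2,1,1)$, and write
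$$I_i=\int|S_i|^{10}\,d\alpha,\qquad \psi_i(n)=\int|S_i(\alpha)|^{5+\nu_i}e(-n\alpha)\,d\alpha .$$
The integer relations $n_1L_1+n_2L_2+n_3L_3=0$ are the multiples of one vector $(c_1,c_2,c_3)$, and no $c_i$ is zero. The function $|S_1|^7$ is twice continuously differentiable, so its Fourier series converges absolutely. The functions $|S_2|^6$ and $|S_3|^6$ are trigonometric polynomials of degree at most $3N$. By orthogonality, the double integral in the theorem equals
$$\sum_{|n|\le3N}\psi_1(c_1n)\psi_2(c_2n)\psi_3(c_3n).$$

List the numbers $|\psi_i(c_in)|$, for $|n|\le3N$, in decreasing order as $\lambda_i(1)\ge\lambda_i(2)\ge\cdots$. By the rearrangement inequality, the last sum is at most $\sum_k\lambda_1(k)\lambda_2(k)\lambda_3(k)$.

Fix $i$ and $k$. Let $Z$ consist of the $k$ integers $c_in$ that give $\lambda_i(1),\dots,\lambda_i(k)$. Put $K(\alpha)=\sum_{m\in Z}u_me(-m\alpha)$, where $|u_m|=1$ and $u_m\psi_i(m)=|\psi_i(m)|$. Then
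$$k\lambda_i(k)\le\int|S_i|^{5+\nu_i}K\,d\alpha\le I_i^{1/2}\Big(\int|S_i|^{2\nu_i}|K|^2\,d\alpha\Big)^{1/2}\le I_i^{1/2}J_{\nu_i}(k)^{1/2}.$$
The last step holds because the integral in brackets counts, with weights of modulus one, some of the solutions described before Lemma 1.

Multiply these three inequalities and apply Lemma 1. This gives
$$\lambda_1(k)\lambda_2(k)\lambda_3(k)\ll k^{-1}P^{2+\varepsilon}(I_1I_2I_3)^{1/2}.$$
Summing over $k\le6N+1$ proves the theorem. ∎

## 3. Standard estimates

### Quoted results

Let $\mathcal A$ be the set of integers in $[1,P]$ with no prime factor exceeding $P^\eta$. For a sufficiently small fixed $\eta>0$,
$$|\mathcal A|\gg P,\qquad \int\Big|\sum_{x\in\mathcal A}e(\alpha x^4)\Big|^{10}d\alpha\ll P^{6.22}.\tag{3}$$
The first bound is Dickman's theorem. The second holds with exponent $6.2142036$ by Vaughan [9, 10], as recorded after Theorem 1.3 of [4]. That theorem itself gives the exponent $6.1991466$.

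We normalise the Weyl sums and the measures by writing
$$f(\alpha)=\frac{S(\alpha)}P,\qquad h(\alpha)=\frac1{|\mathcal A|}\sum_{x\in\mathcal A}e(\alpha x^4),$$
$$\|\phi\|_p=\Big(N\int|\phi|^p\,d\alpha\Big)^{1/p},\qquad \langle\Phi\rangle=N^2\iint\Phi\,d\alpha\,d\beta .$$
Thus $|f|,|h|\le1$ and $\|h\|_{10}^{10}\ll P^{0.22}$. The norms of a $1$-periodic function are unchanged when its argument is multiplied by a non-zero integer.

Let $\mathfrak M$ be the set of real $\alpha$ such that $|q\alpha-a|\le P^{-3}$ for some coprime $a,q$ with $1\le q\le P$. Write
$$|f|=f^*+f^\flat,\qquad\text{where } f^*=|f|\,\mathbf 1_{\mathfrak M}.$$
Weyl's inequality and Hua's lemma [11, Lemmas 2.4 and 2.5] give
$$f^\flat\ll P^{-1/8+\varepsilon},\qquad \|f\|_8^8\ll P^{1+\varepsilon}.\tag{4}$$
On $\mathfrak M$, the classical approximation [11, Theorem 4.1 and Lemmas 2.8, 4.3–4.5] gives
$$f^*(\alpha)\ll\kappa(q)\big(1+N|\alpha-a/q|\big)^{-1/4}+P^{-1/2+\varepsilon}.\tag{5}$$
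Here $\kappa$ is multiplicative, with $\kappa(p^{4u+1})=4p^{-u-1/2}$ and $\kappa(p^{4u+v})=p^{-u-1}$ for $u\ge0$ and $v=2,3,4$. In particular $\kappa(q)\ll q^{-1/4}$.

### Consequences

We shall use the four bounds
$$\|f^*\|_6\ll1,\qquad \|f\|_{10}^{10}\ll P^{3/4+\varepsilon},\qquad \|h\|_{12}\ll1,\qquad \|h\|_{11}^{11}\ll P^{0.11}.\tag{6}$$

The first follows on integrating the sixth power of (5). Indeed, $\sum_qq\kappa(q)^6=\prod_p(1+O(p^{-2}))$ converges, and $\mathfrak M\cap[0,1]$ has measure $O(P^{-2})$. The second follows from the first and (4).

For the third, comparison of the underlying equations gives $\|h\|_{12}^{12}\ll\|fh^5\|_2^2$. Since $f^*\le(f^*)^{1/2}$, Hölder's inequality then gives
$$\|h\|_{12}^6\ll P^{-1/8+\varepsilon}\|h\|_{10}^5+\|f^*\|_6^{1/2}\|h\|_{12}^5\ll1+\|h\|_{12}^5,$$
so that $\|h\|_{12}\ll1$. The fourth follows from $\|h\|_{11}^{11}\le\|h\|_{10}^5\|h\|_{12}^6$.

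**Lemma 2.** *Let finitely many non-zero integral linear forms $L_j$ carry positive weights $1/p_j$ with sum $2$. Suppose that every set of mutually proportional forms has total weight at most $1$. Then, for non-negative $1$-periodic functions $\phi_j$,*
$$\Big\langle\prod_j\phi_j(L_j)\Big\rangle\le\prod_j\|\phi_j\|_{p_j}.$$

*Proof.* Partition $[0,2)$ into half-open intervals of lengths $1/p_j$, keeping the intervals of proportional forms together. For $0\le t<1$, the points $t$ and $t+1$ lie in the intervals of two independent forms $L_i,L_j$. The map $(L_i,L_j)$ preserves Haar measure on $(\mathbb R/\mathbb Z)^2$, so
$$\big\langle\phi_i(L_i)^{p_i}\phi_j(L_j)^{p_j}\big\rangle=\|\phi_i\|_{p_i}^{p_i}\|\phi_j\|_{p_j}^{p_j}.$$
The geometric mean of these integrands over $t\in[0,1)$ is $\prod_j\phi_j(L_j)$. Now apply Hölder's inequality. ∎

## 4. An averaged count

From now on we assume $q_0\ge12$ and the local hypotheses of Theorem 1.

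Let $x_1,\dots,x_s$ be independent random variables. Each is either *unrestricted*, meaning uniform on $\{1,\dots,P\}$, or *smooth*, meaning uniform on $\mathcal A$. The choice is made in Sections 5 and 6.

Let $w$ be a large integer and put $W=w!$. Let $U_1,U_2$ be two further independent variables, uniform on the multiples of $W$ in $(0,N/W]$. Define
$$R=N^2\,\mathbb P\big(\mathbf Q(\mathbf x)=\mathbf 0\big),\qquad \widetilde R=N^2\,\mathbb P\big(\mathbf Q(\mathbf x)=(U_1,U_2)\big).$$

We always take $P$ large in terms of $w$, and implied constants do not depend on $w$. We write $o(1)$ for a quantity $E$ with $\lim_{w\to\infty}\limsup_{P\to\infty}|E|=0$.

By (3) we have $\mathcal N(P)\gg P^{s-8}R$. Theorem 1 therefore follows from Lemma 3 below and the inequality
$$R\ge\widetilde R-o(1),\tag{7}$$
which we prove in Sections 5 and 6.

**Lemma 3.** *There is $c>0$ such that $\lim_{P\to\infty}\widetilde R\ge c$ for every sufficiently large $w$.*

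*Proof. Equidistribution.* Fix $w$. Let $\mathcal D$ be the set of $d\le P$ with no prime factor at most $P^\eta$. These $d$ are coprime to $W$, and $|\mathcal D|/P\to0$ by the sieve of Eratosthenes. For $0\le\xi\le1$, inclusion–exclusion gives
$$\#\{x\in\mathcal A:x\le\xi P,\ x\equiv b\ (\mathrm{mod}\ W)\}=\sum_{d\in\mathcal D}\mu(d)\Big(\frac{\xi P}{dW}+O(1)\Big)=\frac{\xi|\mathcal A|}W+O(|\mathcal D|).$$
The second equality uses the first with $\xi$ and $W$ replaced by $1$.

Thus, for either type of variable, $(x_j/P,\ x_j\bmod W)$ becomes uniformly distributed on $[0,1]\times\mathbb Z/W\mathbb Z$. Now
$$\widetilde R=\frac{N^2}{\lfloor N/W^2\rfloor^2}\;\mathbb P\Big(\mathbf Q(\mathbf x)\equiv\mathbf 0\ (\mathrm{mod}\ W),\ \ \mathbf Q(\mathbf x/P)\in(0,1/W]^2\Big).$$
The real condition defines a Jordan measurable set, so $\widetilde R\to\tau(W)\sigma(W)$, where
$$\tau(W)=W^2\operatorname{vol}\{\boldsymbol\xi\in[0,1]^s:\mathbf Q(\boldsymbol\xi)\in(0,1/W]^2\},$$
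$$\sigma(q)=q^{2-s}\,\#\{\mathbf x\bmod q:\mathbf Q(\mathbf x)\equiv\mathbf 0\ (\mathrm{mod}\ q)\}.$$
It remains to bound both factors from below, independently of $W$.

*The real place.* By scaling and changing signs, take a solution $\mathbf y\in[0,1)^s$ with $y_k,y_l>0$ for two inequivalent indices $k,l$. The map $\boldsymbol\xi\mapsto(\mathbf Q(\boldsymbol\xi),(\xi_j)_{j\ne k,l})$ is a diffeomorphism near $\mathbf y$. For small fixed $\delta>0$ and large $W$, the local inverse image of
$$(0,1/W]^2\times\prod_{j\ne k,l}[y_j,y_j+\delta]$$
lies in $[0,1]^s$ and has volume $\gg W^{-2}$. Hence $\tau(W)\gg1$.

*Any prime.* Take a solution $\mathbf y\in\mathbb Z_p^s$ with $y_ky_l\ne0$ for two inequivalent indices $k,l$. The equations express $x_k^4$ and $x_l^4$ as continuous functions of the other variables. The non-zero fourth powers in $\mathbb Z_p$ form an open set. So every point in some neighbourhood $\Omega_p\subset\mathbb Z_p^{s-2}$ of $(y_j)_{j\ne k,l}$ extends to a solution in $\mathbb Z_p^s$. Hence $\sigma(p^m)\ge\operatorname{meas}(\Omega_p)>0$ for all $m$.

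*Large primes.* Let $p$ be odd and divide none of the non-zero minors $A_iB_j-A_jB_i$. If $(a,b)\not\equiv(0,0)\pmod p$, the indices $j$ with $p\mid\Lambda_j(a,b)$ lie in one class, so at least 12 indices have $p\nmid\Lambda_j(a,b)$. The Gauss sum bound $|\sum_{x\bmod p}e(ux^4/p)|\le3\sqrt p$, valid for $p\nmid u$, gives
$$\sigma(p)=\sum_{a,b\bmod p}\ \prod_{j=1}^s\frac1p\sum_{x\bmod p}e\big(\Lambda_j(a,b)x^4/p\big)=1+O(p^{-4}).$$
A singular solution modulo $p$ is supported on one class, so there are $O(p^{s-12})$ of them. By Hensel's lemma, every other solution lifts to $p^{(m-1)(s-2)}$ solutions modulo $p^m$. Hence $\sigma(p^m)\ge1-O(p^{-4})$, uniformly in $m$.

Since $\sigma$ is multiplicative, the last two bounds give $\sigma(W)\gg1$. ∎

Put $\omega(\alpha)=\mathbb E\,e(-\alpha U_1)$. The next lemma says that the averaging has almost no effect where the Weyl sums are large.

**Lemma 4.** *For fixed independent integral linear forms $L,L'$, and a fixed non-zero integer $A$,*
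$$\sup_{\alpha,\beta}|f(L)f(L')|^{1/2}\,|1-\omega(\alpha)\omega(\beta)|=o(1),\qquad \sup_\alpha|f(A\alpha)|^{1/2}\,|1-\omega(\alpha)|=o(1).$$

*Proof.* Fix $\delta>0$. Where $|f(L)f(L')|\le\delta^2$, the first expression is at most $2\delta$. Elsewhere, (4) and (5) show that $L$ and $L'$ lie within $O_\delta(1/N)$ of rationals with denominators $O_\delta(1)$. Solving for $\alpha$ and $\beta$ shows that they have the same property.

For large $w$ these denominators divide $W$. Since $W\mid U_1$ and $0<U_1\le N/W$, both $\omega(\alpha)$ and $\omega(\beta)$ are then $1+O_\delta(1/W)$. As $\delta$ is arbitrary, the first assertion follows. For the second, take $L=A\alpha$ and $L'=\beta$, and set $\beta=0$. ∎

## 5. The case $r_2\le5$

Here $s\ge22$. Order the indices as follows. First list $\min(r_1,10)$ members of the largest class, then the other classes one after another, and finally any remaining members of the largest class. These remaining members come after position 22, because $\min(r_1,10)+q_0=\min(s,10+q_0)\ge22$. Consequently,
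$$\text{if } i<j\le22 \text{ are equivalent, then } j\le10 \text{ or } j-i\le4.\tag{8}$$

Let $x_1,x_2,x_3,x_{22}$ be unrestricted, and let all other variables be smooth. Put $g_j=|f(\Lambda_j)|$ or $g_j=|h(\Lambda_j)|$ accordingly, and write
$$H=g_4g_5\cdots g_{21},\qquad \Theta=|1-\omega(\alpha)\omega(\beta)|\le2 .$$
By orthogonality, the bound $g_j\le1$ and the inequality of the means,
$$|R-\widetilde R|\le\langle g_1\cdots g_s\,\Theta\rangle\le\sum_{i=1}^3\langle g_i^3Hg_{22}\,\Theta\rangle .$$
Fix $i\le3$. Split $g_i$, and then $g_{22}$, using $|f|=f^*+f^\flat$. By (8), the forms $\Lambda_i$ and $\Lambda_{22}$ are independent. Hence (4) and Lemma 4 give
$$\begin{aligned}\langle g_i^3Hg_{22}\,\Theta\rangle\ll{}&P^{-3/8+\varepsilon}\langle Hg_{22}\rangle+P^{-1/8+\varepsilon}\big\langle f^*(\Lambda_i)^{5/2}H\big\rangle\\&+o(1)\,\big\langle f^*(\Lambda_i)^{5/2}Hf^*(\Lambda_{22})^{1/2}\big\rangle .\end{aligned}\tag{9}$$
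We estimate these three means in turn.

**The first mean.** For each integer $t$ with $0\le t<42$, put
$$a=4+\lfloor t/6\rfloor,\qquad b=11+\lfloor t/7\rfloor,\qquad c=b+6.$$
Then $b>10$ and $b-a\ge6$, so $\Lambda_a,\Lambda_b,\Lambda_c$ are pairwise independent by (8). Each of $4,\dots,10$ occurs six times as $a$. Each of $11,\dots,22$ occurs seven times as $b$ or $c$. Thus
$$Hg_{22}=\prod_{t=0}^{41}\big(g_a^7g_b^6g_c^6\big)^{1/42}.$$
In our normalisation, Theorem 2 says that
$$\big\langle|\phi_1(L_1)|^7|\phi_2(L_2)|^6|\phi_3(L_3)|^6\big\rangle\ll P^\varepsilon\,\|\phi_1\|_{10}^5\|\phi_2\|_{10}^5\|\phi_3\|_{10}^5$$
whenever each of $\phi_1,\phi_2,\phi_3$ is $f$ or $h$. Apply Hölder's inequality, and then this bound to each of the 42 triples. Of the 126 norms that arise, 7 belong to $f$ and 119 to $h$. By (3) and (6),
$$\langle Hg_{22}\rangle\ll P^{\theta+\varepsilon},\qquad \theta=\frac{7\cdot0.75+119\cdot0.22}{84}=\frac{31.43}{84}<\frac{31.5}{84}=\frac38 .$$

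**The second mean.** Give the index $i$ weight $5/12$, the indices $4,\dots,10$ weight $1/12$ each, and the indices $11,\dots,21$ weight $1/11$ each. The weights sum to 2.

Consider a set of mutually equivalent indices among these. If all are at most 10, their total weight is at most 1. Otherwise, by (8), there are at most five of them and $i$ is not one of them, so their total weight is at most $5/11$. Lemma 2 therefore applies, and with (6) it gives
$$\big\langle f^*(\Lambda_i)^{5/2}H\big\rangle\le\|f^*\|_6^{5/2}\|h\|_{12}^7\|h\|_{11}^{11}\ll P^{0.11}.$$

**The third mean.** Give $i$ weight $5/12$ and each of $4,\dots,22$ weight $1/12$. Lemma 2 applies for the same reason, and gives
$$\big\langle f^*(\Lambda_i)^{5/2}Hf^*(\Lambda_{22})^{1/2}\big\rangle\le\|f^*\|_6^{3}\|h\|_{12}^{18}\ll1 .$$

Since $\theta<3/8$ and $0.11<1/8$, all three terms in (9) are $o(1)$. This proves (7) when $r_2\le5$ and $s\ge22$.

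## 6. The case $r_2\ge6$

Relabel the variables and replace the two forms by suitable independent integral combinations of them. In this way we may assume that $B_j=0$ for $1\le j\le6$ and $A_j=0$ for $7\le j\le12$. The solutions and the hypotheses are unchanged.

Let $x_1$ and $x_7$ be unrestricted, and let all other variables be smooth. Put
$$X_1=\sum_{j=1}^6A_jx_j^4,\qquad X_2=\sum_{j=7}^{12}B_jx_j^4,\qquad (Y_1,Y_2)=\sum_{j>12}(A_j,B_j)x_j^4,$$
$$\rho_i(n)=N\,\mathbb P(X_i+n=0),\qquad \tilde\rho_i(n)=N\,\mathbb P(X_i+n=U_i).$$
Conditioning on $(Y_1,Y_2)$ gives
$$R=\mathbb E\,\rho_1(Y_1)\rho_2(Y_2),\qquad \widetilde R=\mathbb E\,\tilde\rho_1(Y_1)\tilde\rho_2(Y_2).$$

We claim that, for $i=1,2$ and some constant $C$ independent of $w$,
$$\sup_n\tilde\rho_i(n)\le C,\qquad \mathbb E\,|\rho_i(Y_i)-\tilde\rho_i(Y_i)|=o(1).\tag{10}$$
This implies (7). Indeed, evaluating $\rho_i$ and $\tilde\rho_i$ at $Y_i$, we have
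$$\rho_1\rho_2\ge\min(\rho_1,\tilde\rho_1)\min(\rho_2,\tilde\rho_2)\ge\tilde\rho_1\tilde\rho_2-C|\rho_1-\tilde\rho_1|-C|\rho_2-\tilde\rho_2|,$$
and it remains to take expectations. By symmetry, it suffices to prove (10) for $i=1$.

**The first bound in (10).** Since $|\mathcal A|\gg P$, an upper bound for a probability loses only a constant factor if we make $x_2,\dots,x_6$ unrestricted. Hence
$$\tilde\rho_1(n)\ll N\int|f(A_1\alpha)\cdots f(A_6\alpha)\,\omega(\alpha)|\,d\alpha\ll\|f^*\|_6^6+P^{-3/4+\varepsilon}\|\omega\|_1 .$$
Here we bounded the product of six Weyl sums by $\sum_{j\le6}|f(A_j\alpha)|^6$ and used (4). The usual estimate for the Dirichlet kernel gives $\|\omega\|_1\ll W^2\log P$. So $\tilde\rho_1(n)\ll1$ once $P$ is large in terms of $w$.

**The second bound in (10).** Since $q_0\ge12$, at least six indices $j>12$ have $A_j\ne0$. Parseval's identity and Hölder's inequality give
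$$N\sum_n\mathbb P(Y_1=n)^2=\Big\|\prod_{j>12}h(A_j\alpha)\Big\|_2^2\le\|h\|_{12}^{12}\ll1 .$$
Put $\phi(\alpha)=f(A_1\alpha)h(A_2\alpha)\cdots h(A_6\alpha)$. Parseval's identity also gives
$$N^{-1}\sum_n|\rho_1(n)-\tilde\rho_1(n)|^2=\|(1-\omega)\phi\|_2^2 .$$
By Cauchy's inequality, it follows that
$$\mathbb E\,|\rho_1(Y_1)-\tilde\rho_1(Y_1)|\ll\|(1-\omega)\phi\|_2 .$$
Finally, split $|f|=f^\flat+f^*$ and apply (4), Lemma 4 and Hölder's inequality. We obtain
$$\|(1-\omega)\phi\|_2\ll P^{-1/8+\varepsilon}\|h\|_{10}^5+o(1)\,\|f^*\|_6^{1/2}\|h\|_{12}^5=o(1),$$
by (3) and (6).

This proves (10). Thus (7) holds in both cases, and Theorem 1 follows. ∎

## References

[1] J. Brüdern and T. D. Wooley, *On Waring's problem: two cubes and seven biquadrates*, Tsukuba J. Math. 24 (2000), 387–417.

[2] J. Brüdern and T. D. Wooley, *Subconvexity for additive equations: pairs of undenary cubic forms*, J. Reine Angew. Math. 696 (2014), 31–67.

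[3] J. Brüdern and T. D. Wooley, *Cubic moments of Fourier coefficients and pairs of diagonal quartic forms*, J. Eur. Math. Soc. 17 (2015), 2887–2901; arXiv:1307.1393.

[4] J. Brüdern and T. D. Wooley, *Arithmetic harmonic analysis for smooth quartic Weyl sums: three additive equations*, J. Eur. Math. Soc. 20 (2018), 2333–2356; arXiv:1507.07465.

[5] J. Brüdern and T. D. Wooley, *On smooth Weyl sums over biquadrates and Waring's problem*, Acta Arith. 204 (2022), 19–40; arXiv:2110.04348.

[6] J. Brüdern and T. D. Wooley, *Pairs of diagonal quartic forms: the non-singular Hasse principle*, Quart. J. Math. 74 (2023), 101–128; arXiv:2110.04349.

[7] J. Brüdern and T. D. Wooley, *Pairs of diagonal quartic forms: the asymptotic formulae*, arXiv:2211.10397.

[8] K. Kawada and T. D. Wooley, *Relations between exceptional sets for additive problems*, J. London Math. Soc. (2) 82 (2010), 437–458; arXiv:1001.2495.

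[9] R. C. Vaughan, *A new iterative method in Waring's problem*, Acta Math. 162 (1989), 1–71.

[10] R. C. Vaughan, *A new iterative method in Waring's problem II*, J. London Math. Soc. (2) 39 (1989), 219–230.

[11] R. C. Vaughan, *The Hardy–Littlewood Method*, 2nd ed., Cambridge University Press, 1997.

[12] X. Wang and L. Zhao, *On Waring's problem for fourth powers*, arXiv:2611.32904.
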